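\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\def\proof{\noindent\textbf{Proof.}~}
\def\qed{~~$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\begin{document}
\title{\bf The Berestycki-Lions problem outside an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\small We study the exterior Dirichlet problem
\[
-\Delta u=f(u)\quad\text{in }\Omega=\R^N\setminus K,\qquad u>0,\qquad u\in H^1_0(\Omega),
\]
for $N\ge3$ and a Berestycki-Lions nonlinearity $f$ which is nonincreasing near $0$. For a pure power, Bahri and Lions found a solution outside any obstacle $K$. The known extensions require structural conditions on $f$ and a uniqueness property of the equation in $\R^N$. We dispense with both. A solution exists outside every star-shaped obstacle, outside almost every dilate of an arbitrary obstacle, and outside every obstacle if $f$ grows regularly at infinity. The proof rests on the monotonicity trick and on the decomposition theorem of Jeanjean and Lu. The new point is to apply the trick also to the boundary condition of the minimax class, and to eliminate the resulting Lagrange multiplier by moving planes.}

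\tableofcontents

\section{Introduction}
This paper deals with the problem
\begin{equation}\label{P}
-\Delta u=f(u)\quad\text{in }\Omega,\qquad u>0,\qquad u\in H^1_0(\Omega).
\end{equation}
Here $N\ge3$, the obstacle $K$ is the closure of a nonempty smooth bounded open set, and $\Omega:=\R^N\setminus K$ is connected. With $2^*:=2N/(N-2)$ and $F(t):=\int_0^tf$, the conditions on the nonlinearity are the following.
\begin{itemize}
\item[$(f1)$] $f:[0,\infty)\to\R$ is continuous.
\item[$(f2)$] $-\infty<\liminf_{t\to0}f(t)/t\le\limsup_{t\to0}f(t)/t<0$.
\item[$(f3)$] $f(t)/|t|^{2^*-1}\to0$ as $t\to\infty$.
\item[$(f4)$] $F(\zeta)>0$ for some $\zeta>0$.
\item[$(f5)$] $f$ is nonincreasing on $[0,\delta]$ for some $\delta>0$.
\end{itemize}

Conditions $(f1)-(f4)$ go back to Berestycki and Lions \cite{BL}, who proved that they yield a positive ground state of
\begin{equation}\label{Pinf}
-\Delta w=f(w)\quad\text{in }\R^N,\qquad w\in H^1(\R^N).
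\end{equation}
We denote its energy by $c_0$. Condition $(f5)$ is familiar from symmetry results \cite{LN}. It follows from $(f2)$ whenever $f$ is of class $C^1$ near $0$.

An obstacle changes the problem considerably. Esteban and Lions \cite{EL} showed that existence in an unbounded domain depends on its shape. For $f(t)=t^p-t$, Benci and Cerami \cite{BC} proved that the mountain pass level in an exterior domain equals $c_0$ and is not attained. They found a solution at a higher level when $K$ is small. The smallness was removed by Bahri and Lions \cite{BaL}; see also Bahri and Li \cite{BaLi}.

These arguments were later extended to nonhomogeneous nonlinearities. We refer to Maia and Pellacci \cite{MP} and Khatib and Maia \cite{KM} for exterior domains, and to \cite{CM,EW} for equations with a potential. To our knowledge, all results for obstacles of arbitrary size and shape use two kinds of hypotheses. The first is a structural condition, usually the monotonicity of $f(t)/t$, which gives a natural constraint and bounded Palais-Smale sequences. The second is that \eqref{Pinf} has only one positive solution up to translations, or at least none with energy in a suitable interval above $c_0$. This prevents Palais-Smale sequences from escaping to infinity. Neither hypothesis follows from $(f1)-(f5)$. Uniqueness fails even for sums of two powers, as shown by D\'avila, del Pino and Guerra \cite{DPG}.

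In the whole space, Jeanjean and Lu \cite{JL} showed how to work with the unconstrained functional under $(f1)-(f4)$ alone. They obtain bounded Palais-Smale sequences from a multi-parameter minimax by the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je}. They then analyze these sequences through a decomposition theorem which needs only $(f2)$ and $(f3)$. Their paper, like the recent work \cite{JiL} on nonradial solutions, concerns \eqref{Pinf} only. We use their method to answer the question whether the Bahri-Lions theorem survives without the two hypotheses above.

\begin{theorem}\label{thm:star}
Let $(f1)-(f5)$ hold and let $K$ be star-shaped. Then \eqref{P} has a solution.
\end{theorem}

For an arbitrary obstacle we need some regularity in the growth of $f$.
\begin{itemize}
\item[$(f6)$] One of the following holds as $t\to\infty$:
\begin{itemize}
\item[$(a)$] $\limsup F(t)/t^2\le0$;
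\item[$(b)$] $\liminf f(t)/t>0$ and $F(t)=O(t^p)$ for some $2\le p<2+\frac2{N+1}$;
\item[$(c)$] for some $\vartheta>2$, $0<\vartheta F(t)\le tf(t)$ for all large $t$.
\end{itemize}
\end{itemize}

\begin{theorem}\label{thm:any}
Let $(f1)-(f6)$ hold. Then \eqref{P} has a solution for every obstacle $K$.
\end{theorem}

\begin{remark}
Condition $(f6)$ only concerns large values of $t$. It holds whenever $f(t)\sim Ct^\alpha(\log t)^\beta$ with $C>0$ and $\alpha,\beta\in\R$. Thus Theorem \ref{thm:any} covers sublinear, asymptotically linear and superlinear terms, including the examples of \cite{DPG}. It also covers every $f$ with $(f1)$, $(f2)$, $(f4)$, $(f5)$ which is nonpositive somewhere beyond $\zeta$; see Remark \ref{rem:trunc}.
\end{remark}

\begin{theorem}\label{thm:ae}
Let $(f1)-(f5)$ hold and let $K$ be any obstacle. Then, for almost every $\lambda>0$, Problem \eqref{P} has a solution in $\R^N\setminus\lambda K$.
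\end{theorem}

We now describe the proofs. As in \cite{BaLi,BaL}, there is an $(N+1)$-dimensional family of functions which sweeps across the obstacle with energy below $2c_0$. Without uniqueness, its minimax level may be the energy of another solution of \eqref{Pinf}, and a Palais-Smale sequence may be a translate of that solution drifting to infinity. We have no information on the set of such energies.

For this reason we do not fix the boundary of the family. We only ask that it lie in $\{b\le r\}$, where $b$ is a weighted $L^2$ norm which measures the presence of a function near $K$. The minimax level is then monotone in $r$, as well as in a coefficient placed in front of the Dirichlet integral. One monotonicity argument in these two parameters gives a Palais-Smale sequence which is bounded and also has a nonzero weak limit (Theorem \ref{thm:trick}).

The price is a Lagrange multiplier, which appears in the equation as a potential. The monotonicity makes its energy small, and its sign makes it \emph{repulsive}. The obstacle is repulsive too. By moving planes, a solution therefore cannot be small on a half-space containing $K$ (Lemma \ref{lem:planes}). Below the level $2c_0$, the decomposition theorem shows that approximate solutions which escape to infinity are small on such a half-space. So they do not escape.

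The plan is as follows. Section \ref{sec:trick} contains the abstract theorem. In Section \ref{sec:dec} the decomposition theorem of \cite{JL} is transferred to exterior domains. Section \ref{sec:app} introduces the approximate functionals and verifies their geometry. Theorems \ref{thm:star}--\ref{thm:ae} are proved in Section \ref{sec:proofs}, and Section \ref{sec:rem} collects some comments. An a priori estimate is postponed to the Appendix.

\section{Monotonicity trick with a free boundary}\label{sec:trick}
Let $X$ be a real Banach space and $0<s_0\le1$. We consider
\[
\Phi_s:=\Phi+sQ,\qquad s\in[0,s_0],
\]
together with a further functional $b$. We assume that $\Phi,Q,b\in C^1(X,\R)$, that $Q\ge0$, that $Q$ and $b$ are Lipschitz on bounded sets, and that $\{\Phi\le C,\ Q\le C\}$ is bounded for every $C$.

\subsection{Essential sets}
Fix numbers $0<e_0<e_1$ and $\sigma_0$, and a continuous map $\Theta:X\to\R^{k}$. For $s\in[0,s_0]$ and $\sigma\ge\sigma_0$ put
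\[
Z(s,\sigma):=\{\Phi_s\le e_0\}\cup\{\Phi_s\le e_1,\ b\le e^{-\sigma}\}.
\]
These closed sets shrink when $s$ or $\sigma$ increases.

\begin{definition}
A compact set $A\subset\{\Phi_s\le e_1\}$ is $(s,\sigma)$-essential if the restriction of $\Theta$ to $A\cap Z(s,\sigma)$ has no continuous extension $A\to\R^k\setminus\{0\}$. We speak of a uniform linking geometry if $\Theta$ has no zero in $Z(0,\sigma_0)$ and $(s,\sigma)$-essential sets exist for all $s\in[0,s_0]$ and $\sigma\ge\sigma_0$.
\end{definition}

\begin{lemma}\label{lem:ess}
Assume a uniform linking geometry.
\begin{itemize}
\item[$(i)$] If $A$ is $(s,\sigma)$-essential, so is $A\cap\{b\ge e^{-\sigma}\}$.
\item[$(ii)$] Let $s\le s'$, $\sigma\le\sigma'$, and let $A$ be $(s',\sigma')$-essential. Let $\varphi:[0,t_0]\times A\to\{\Phi_s\le e_1\}$ be continuous, with $\varphi_0(u)=u$ and $\varphi_t(A\cap Z(s',\sigma'))\subset Z(s,\sigma)$ for all $t$. Then $\varphi_{t_0}(A)$ is $(s,\sigma)$-essential.
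\end{itemize}
\end{lemma}
\proof $(i)$ The set $A\cap\{b\le e^{-\sigma}\}$ lies in $Z(s,\sigma)$. Hence a zero-free extension to $A\cap\{b\ge e^{-\sigma}\}$ can be continued to $A$ by $\Theta$ itself.

$(ii)$ Suppose $\Xi$ is a zero-free extension to $\varphi_{t_0}(A)$. Then $\Xi\circ\varphi_{t_0}$ is zero-free on $A$ and equals $\Theta\circ\varphi_{t_0}$ on $A\cap Z(s',\sigma')$. On the latter set, $\Theta\circ\varphi_t$ is a zero-free homotopy starting from $\Theta$. By Borsuk's homotopy extension theorem, $A$ is not $(s',\sigma')$-essential.\qed

We define
\[
c(s,\sigma):=\inf\Big\{\max_A\Phi_s\ \Big|\ A\text{ is }(s,\sigma)\text{-essential}\Big\}.
\]
Every essential set contains a zero of $\Theta$, so $e_0\le c(s,\sigma)\le e_1$. By $(ii)$ with $\varphi_t(u)=u$, the function $c$ is nondecreasing in each variable. In particular it is Lebesgue measurable.

\subsection{Bounded Palais-Smale sequences which do not vanish}
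The next result extends the scheme of \cite{Je} and \cite[Theorem 2.2]{JL}, where the boundary of the minimax class does not move with the parameter.

\begin{theorem}\label{thm:trick}
Assume a uniform linking geometry. For every integer $M\ge1$ there is a measurable function $\omega_M:(0,s_0/2)\to[1,\infty]$ with
\begin{equation}\label{omega}
\int_0^{s_0/2}\omega_M(s)\,ds\le1+2e_1
\end{equation}
and the following property. If $\omega_M(s)<\infty$, there exist $\mu\ge0$ and a bounded sequence $\{u_n\}\subset X$ such that
\begin{itemize}
\item[$(i)$] $\Phi_s'(u_n)+\mu b'(u_n)\to0$, and $\Phi_s(u_n)$ converges to a number not larger than $e_1$;
\item[$(ii)$] $\limsup Q(u_n)\le2\omega_M(s)$;
\item[$(iii)$] $b(u_n)\to b_\infty>0$ and $\mu b_\infty\le2\omega_M(s)/M$.
\end{itemize}
\end{theorem}
\proof With $h$ running through the values $1/j$, $j\in\mathbb N$, set
\[
d(s,\sigma):=\liminf_{h\to0}\frac{c(s+h/M,\sigma+h)-c(s,\sigma)}h,\qquad
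\omega_M(s):=1+\int_{\sigma_0}^{\sigma_0+M}d(s,\sigma)\,d\sigma .
\]

\textbf{Claim 1.} Estimate \eqref{omega} holds.

Let $\mathcal R:=(0,s_0/2)\times(\sigma_0,\sigma_0+M)$. The part of $\mathcal R+(h/M,h)$ outside $\mathcal R$ has area at most $2h$, and $0\le c\le e_1$. So the integral over $\mathcal R$ of the nonnegative difference quotient is at most $2e_1$. Fatou's lemma gives the claim.

\smallskip
Now fix $s$ with $\omega_M(s)<\infty$ and put $\gamma:=\omega_M(s)/M$. There is $\sigma$ with $d(s,\sigma)<\gamma$. We write
\[
c:=c(s,\sigma),\qquad r:=e^{-\sigma},\qquad\mu_0:=2\gamma/r,\qquad\mathcal B:=\{\Phi\le e_1,\ Q\le2M\gamma\}.
\]
The set $\mathcal B$ is bounded. For $\alpha>0$ let
\[
N_\alpha:=\{u\mid\operatorname{dist}(u,\mathcal B)\le\alpha,\ |\Phi_s(u)-c|\le\alpha,\ b(u)\ge r-\alpha\}.
\]
Put $\Lambda_\alpha(u):=[0,\mu_0]$ if $|b(u)-r|\le\alpha$, and $\Lambda_\alpha(u):=\{0\}$ otherwise.

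\smallskip
\textbf{Claim 2.} For every $\alpha>0$ there are $u\in N_\alpha$ and $\mu\in\Lambda_\alpha(u)$ with $\|\Phi_s'(u)+\mu b'(u)\|\le\alpha$.

Suppose this fails for some $\alpha$. For $u\in N_\alpha$, the segment $\{\Phi_s'(u)+\mu b'(u)\mid\mu\in\Lambda_\alpha(u)\}$ is then at distance larger than $\alpha$ from $0$. By convex separation there is a unit vector on which all its elements are less than $-\alpha$. Moreover $\Lambda_\alpha(u')\subset\Lambda_\alpha(u)$ for $u'$ near $u$. A partition of unity therefore gives a locally Lipschitz field $Y$ near $N_\alpha$ with $\|Y\|\le1$ and
\begin{equation}\label{field}
\big(\Phi_s'(u)+\mu b'(u)\big)Y(u)\le-\alpha\qquad\text{for }u\in N_\alpha,\ \mu\in\Lambda_\alpha(u).
\end{equation}

Since $d(s,\sigma)<\gamma$, there are arbitrarily small $h>0$ and $(s+h/M,\sigma+h)$-essential sets $A$ on which $\Phi_{s+h/M}\le c+\gamma h$. As $\Phi_{s+h/M}-\Phi_s=hQ/M$, we have
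\begin{equation}\label{top}
u\in A,\quad\Phi_s(u)\ge c-\gamma h\quad\Longrightarrow\quad u\in\mathcal B .
\end{equation}
Choose a locally Lipschitz $\chi:X\to[0,1]$ which vanishes outside $N_\alpha$ and on $\{\Phi_s\le c-\gamma h/2\}$, and equals $1$ on $N_{\alpha/2}\cap\{\Phi_s\ge c-\gamma h/4\}$. Let $\varphi_t$ be the flow of $\chi Y$ and $t_0:=2\gamma h/\alpha$. Along an orbit starting in $A$, the functional $\Phi_s$ is nonincreasing and loses at most $3\gamma h/2$. For small $h$ we check two properties.
\begin{itemize}
\item \emph{If $u\in A$ and $b(u)\le re^{-h}$, then $b(\varphi_t(u))\le r$ for all $t\ge0$.} Otherwise there is a time interval in which $b$ passes from $re^{-h}$ to $r$ while staying between these values. By \eqref{field}, $\Phi_s+\mu_0b$ is nonincreasing on that interval. Hence $2\gamma(1-e^{-h})\le3\gamma h/2$, which is false for small $h$.
\item \emph{If $u\in A$ and $b(\varphi_{t_0}(u))\ge r$, then $\Phi_s(\varphi_{t_0}(u))<c-\gamma h/4$.} Otherwise $u\in\mathcal B$ by \eqref{top}. The orbit has length at most $t_0$ and $b$ is Lipschitz near $\mathcal B$, so $\chi=1$ along it. By \eqref{field}, $\Phi_s$ loses at least $\alpha t_0=2\gamma h$, which is too much.
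\end{itemize}
By the first property and Lemma \ref{lem:ess}, the set $\varphi_{t_0}(A)\cap\{b\ge r\}$ is $(s,\sigma)$-essential. By the second, the maximum of $\Phi_s$ on it is below $c$. This contradiction proves Claim 2.

\smallskip
\textbf{Conclusion.} Claim 2 with $\alpha=1/n$ gives $u_n$ and $\mu_n$. Along a subsequence, $\mu_n\to\mu\in[0,\mu_0]$ and $b(u_n)\to b_\infty\ge r$. Since $b'$ is bounded on bounded sets, $(i)$ holds. Item $(ii)$ follows from $\operatorname{dist}(u_n,\mathcal B)\to0$. If $\mu>0$, then $b_\infty=r$, so $\mu b_\infty\le2\gamma$ in all cases.\qed

\section{Decomposition of bounded Palais-Smale sequences in $\Omega$}\label{sec:dec}
From now on $H:=H^1_0(\Omega)$, with the norm $\|\cdot\|$ of $H^1(\R^N)$, and elements of $H$ are extended by zero. We write $\|\cdot\|_p$ for the norm of $L^p$. The origin is chosen so that $K$ is star-shaped with respect to it in the case of Theorem \ref{thm:star}. We fix $\rho$ with $K\subset B_\rho$, and a smooth radial nonincreasing $\xi$ which equals $1$ on $B_\rho$ and vanishes outside $B_{2\rho}$.

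We extend $f$ by $f(t):=-t$ for $t\le0$. A continuous function $g$ is called \emph{admissible} if $g(t)=-t$ for $t\le0$ and $g$ satisfies $(f2)$ and $(f3)$. In that case, for every $\kappa>0$,
\begin{equation}\label{growth}
|g(t)|\le C_\kappa|t|+\kappa|t|^{2^*-1}\qquad\text{for all }t\in\R .
\end{equation}
Let $G$ be the primitive of $g$ vanishing at $0$, let $a\ge1$, and let $V\in L^\infty(\R^N)$ tend to $0$ at infinity. We put
\[
\Psi_\infty(v):=\int_{\R^N}\frac a2|\nabla v|^2-G(v),\qquad\Psi(u):=\Psi_\infty(u)+\frac12\int_\Omega Vu^2,
\]
for $v\in H^1(\R^N)$ and $u\in H$. The following is the result of Jeanjean and Lu, applied to $g/a$.

\begin{theorem}[{\cite[Theorem 3.1]{JL}}]\label{thm:JL}
Let $\{z_n\}$ be a bounded Palais-Smale sequence of $\Psi_\infty$ with $z_n\rightharpoonup0$. Along a subsequence there are $l\ge0$, nonzero critical points $v^1,\dots,v^l$ of $\Psi_\infty$ and points $y^j_n$ with $|y_n^j|\to\infty$, such that
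\[
\Big\|z_n-\sum_{j=1}^lv^j(\cdot-y^j_n)\Big\|\to0,\qquad\Psi_\infty(z_n)\to\sum_{j=1}^l\Psi_\infty(v^j).
\]
\end{theorem}

By the Poho\v{z}aev identity \cite[Proposition 1]{BL}, $\Psi_\infty(v^j)=\frac aN\|\nabla v^j\|_2^2>0$.

\begin{lemma}\label{lem:dec}
Let $\{u_n\}\subset H$ be a bounded Palais-Smale sequence of $\Psi$. Along a subsequence $u_n\rightharpoonup u$ with $\Psi'(u)=0$, and there are $l,v^j,y^j_n$ as in Theorem \ref{thm:JL} such that
\[
\Big\|u_n-u-\sum_{j=1}^lv^j(\cdot-y^j_n)\Big\|\to0,\qquad\Psi(u_n)\to\Psi(u)+\sum_{j=1}^l\Psi_\infty(v^j).
\]
\end{lemma}
\proof We may assume that $u_n\rightharpoonup u$. Let $\phi\in C_0^\infty(\R^N)$. By \eqref{growth} and local compactness, $\int\phi^2g(u_n)(u_n-u)\to0$. Testing $\Psi'(u_n)$ with $\phi^2(u_n-u)$, we get $u_n\to u$ in $H^1_{loc}(\R^N)$. In particular $\Psi'(u)=0$.

Choose $R_n\to\infty$ so slowly that $u_n-u$ tends to $0$ in the norms of $H^1(B_{R_n+1})$ and $L^{2^*}(B_{R_n+1})$. The norms of $u_n$ in $H^1$ and $L^{2^*}$ of the shell $B_{R_n+1}\setminus B_{R_n}$ then tend to $0$. Let $\chi_n$ vanish on $B_{R_n}$ and equal $1$ outside $B_{R_n+1}$, with $0\le\chi_n\le1$ and $|\nabla\chi_n|\le2$. For $z_n:=\chi_nu_n$ we have
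\[
z_n\rightharpoonup0,\qquad\|u_n-u-z_n\|\to0,\qquad\Psi(u_n)=\Psi(u)+\Psi_\infty(z_n)+o(1).
\]
For $\phi\in H^1(\R^N)$, the difference $\Psi_\infty'(z_n)\phi-\Psi'(u_n)(\chi_n\phi)$ consists of integrals over the shell and of the term $-\int Vu_n\chi_n\phi$. By \eqref{growth} it is $o(1)\|\phi\|$. So Theorem \ref{thm:JL} applies to $\{z_n\}$.\qed

\section{Approximate functionals}\label{sec:app}
We assume $(f1)-(f5)$. For $v\in H^1(\R^N)$ let
\[
J(v):=\frac12\|\nabla v\|_2^2-\int_{\R^N}F(v),\qquad P(v):=NJ(v)-\|\nabla v\|_2^2 .
\]
By $(f2)$ and $(f3)$ there is $m>0$ such that
\begin{equation}\label{coer}
F(t)\le-mt^2+C|t|^{2^*}\qquad\text{for all }t\in\R .
\end{equation}
Hence a set on which $J$ and $\|\nabla\cdot\|_2$ are bounded above is bounded in $H^1(\R^N)$. Also, there is $r_0>0$ such that $P(v)>0$ for $0<\|v\|\le r_0$.

By \cite{BL,JT} (see also \cite[Section 5.1]{JL}), Problem \eqref{Pinf} has a positive, radial, nonincreasing solution $w$ with $P(w)=0$. Its energy $c_0=J(w)>0$ is the minimum of $J$ over all $v\ge0$ with $v\ne0$ and $P(v)=0$. If $\int F(v)>0$, some dilate of $v^+$ satisfies $P=0$. Comparing it with $w$ gives
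\begin{equation}\label{sharp}
N\int_{\R^N}F(v)\le\frac{N-2}2\,\|\nabla v\|_2^2\Big(\frac{\|\nabla v\|_2^2}{Nc_0}\Big)^{\frac2{N-2}}\qquad\text{for all }v\in H^1(\R^N).
\end{equation}
In particular,
\begin{equation}\label{least}
v\ne0,\quad P(v)=0\quad\Longrightarrow\quad J(v)=\tfrac1N\|\nabla v\|_2^2\ge c_0 .
\end{equation}
By $(f2)$, $w$ decays exponentially. Since $f(w)/w$ is bounded, the Harnack inequality and the interior gradient estimate give
\begin{equation}\label{loglip}
|\nabla w|\le Cw\qquad\text{in }\R^N.
\end{equation}

For $0<\eps\le1$ we choose an admissible $g_\eps$ such that
\begin{equation}\label{geps}
\begin{gathered}
f(t)-\eps t\le g_\eps(t)\le f(t)\quad\text{for }t\ge0,\\
g_\eps\text{ is nonincreasing on }[0,\delta]\text{ and locally Lipschitz on }[\delta,\infty).
\end{gathered}
\end{equation}
One may take $f(t)-\eps t/2$ on $[0,\delta]$, and a fine piecewise linear interpolation of this function on $[\delta,\infty)$. Let $G_\eps$ be its primitive. On $H$ we define
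\[
q(x):=(1+|x|^2)^{-1/2},\qquad b(u):=\frac12\int_\Omega qu^2,\qquad Q(u):=\frac12\|\nabla u\|_2^2,
\]
\[
\Phi_{\eps,s}(u):=(1+s)Q(u)+\eps b(u)-\int_\Omega G_\eps(u).
\]
The functional $b$ is weakly sequentially continuous, and
\begin{equation}\label{order}
J(u)\le\Phi_{\eps,s}(u)\le J(u)+(s+\eps)\|u\|^2 .
\end{equation}
For each $\eps$, the family $\Phi_{\eps,s}$ thus fits the setting of Section \ref{sec:trick}. As the map $\Theta$ we take
\[
\Theta:=(\widetilde P,\beta):H\to\R\times\R^N,\qquad\widetilde P(u):=P(u)+(r_0-\|u\|)^+,\qquad\beta(u):=\int_\Omega q(x)\,x\,|\nabla u|^2dx .
\]
Note that $\widetilde P(u)=0$ exactly when $u\ne0$ and $P(u)=0$. The map $\beta$ is a barycenter in the spirit of \cite{BC}.

\begin{lemma}\label{lem:zero}
For every $e_1<2c_0$ there is $\sigma_0$ such that $\Theta$ has no zero in $\{J\le e_1,\ b\le e^{-\sigma_0}\}$.
\end{lemma}
\proof Suppose that $\Theta(u_n)=0$, $J(u_n)\le e_1$ and $b(u_n)\to0$. By \eqref{least} and \eqref{coer}, $\{u_n\}$ is bounded, and we may assume that $\|\nabla u_n\|_2^2\to\gamma\in[Nc_0,Ne_1]$.

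We use the profile decomposition of bounded sequences in $H^1(\R^N)$ \cite[Proposition 3.1]{HK}. Fix $p\in(2,2^*)$. Along a subsequence there are mutually diverging sequences $\{y^j_n\}_n$ and functions $v^j$ with $u_n(\cdot+y^j_n)\rightharpoonup v^j$ and $\sum_j\|\nabla v^j\|_2^2\le\gamma$. The remainders $r^l_n:=u_n-\sum_{j\le l}v^j(\cdot-y^j_n)$ satisfy $\limsup_n\|r_n^l\|\le\sup_n\|u_n\|$, and $\limsup_n\|r^l_n\|_p\to0$ as $l\to\infty$. The Brezis-Lieb lemma \cite[Lemma 3.2]{JL}, applied $l$ times, gives
\[
\int F(u_n)=\sum_{j\le l}\int F(v^j)+\int F(r^l_n)+o(1).
\]
For every $\kappa>0$ we have $F(t)\le\kappa|t|^{2^*}+C_\kappa|t|^p$. Letting $n\to\infty$, then $l\to\infty$, then $\kappa\to0$, and using $P(u_n)=0$ and \eqref{sharp}, we obtain
\[
\frac{N-2}2\,\gamma\le\frac{N-2}2\,\gamma\,\max_j\Big(\frac{\|\nabla v^j\|_2^2}{Nc_0}\Big)^{\frac2{N-2}} .
\]
So $\|\nabla v^j\|_2^2\ge Nc_0$ for some $j$. Since $b(u_n)\to0$, we have $|y^j_n|\to\infty$. Put $\theta_n:=y^j_n/|y^j_n|$. Then $|q(x)x|<1$ everywhere, and $q(x)x\cdot\theta_n\to1$ uniformly on $B(y^j_n,L)$ for each $L$. Consequently
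\[
\liminf\beta(u_n)\cdot\theta_n\ge2\|\nabla v^j\|_2^2-\gamma\ge N(2c_0-e_1)>0,
\]
although $\beta(u_n)=0$.\qed

We next construct the test functions. The position of the two centers is borrowed from \cite{BaLi,CM}. We take the maximum of two bumps instead of their sum, so that the sharp asymptotics of $w$ are not needed.

Let $w_t:=w(\cdot/t)$ and $w_0:=0$. The path $t\mapsto w_t$ is continuous in $H^1(\R^N)$, and
\begin{equation}\label{path}
J(w_t)=\frac{c_0}2\big(Nt^{N-2}-(N-2)t^N\big)\le c_0-c\min\{(t-1)^2,1\}.
\end{equation}
Here and below, $c$ and $C$ denote positive constants. Fix $T>1$ with $J(w_T)<-2c_0$.

\begin{lemma}\label{lem:two}
There is $R>0$ with the following property. Let $|y|,|z|\ge R$, $|y-z|=2R$, $t_1,t_2\in[0,T]$ and
\[
u:=(1-\xi)\max\{w_{t_1}(\cdot-y),w_{t_2}(\cdot-z)\}\in H .
\]
Then $J(u)<2c_0$. Moreover $J(u)\le3c_0/2$ if $t_2=0$, and $J(u)\le-c_0/2$ if $\max\{t_1,t_2\}=T$.
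\end{lemma}
\proof Let $\overline v$ and $\underline v$ be the maximum and the minimum of the two bumps. Then
\[
J(\overline v)+J(\underline v)=J(w_{t_1})+J(w_{t_2}).
\]
Every point is at distance at least $R$ from $y$ or from $z$, so $\underline v\le w(R/T)$. For large $R$, \eqref{coer} gives $J(\underline v)\ge\frac m2\|\underline v\|_2^2$. Since $\overline v$ is uniformly bounded, the factor $1-\xi$ changes $J$ by at most $C\|\overline v\|^2_{H^1(B_{2\rho})}$. Thus
\begin{equation}\label{two}
J(u)\le J(w_{t_1})+J(w_{t_2})-\frac m2\|\underline v\|_2^2+C\|\overline v\|^2_{H^1(B_{2\rho})} .
\end{equation}
The last term is at most $Ce^{-cR}$, which proves the last two assertions for large $R$.

If $|t_i-1|\ge1/R$ for some $i$, then \eqref{path} and \eqref{two} give $J(u)\le2c_0-cR^{-2}+Ce^{-cR}<2c_0$.

Suppose now that $|t_i-1|\le1/R$ for $i=1,2$. By \eqref{loglip} and the monotonicity of $w$, the last term in \eqref{two} is at most $Cw(R)^2$. Consider the cylinder of radius $\sqrt R$ and height $2$ centered at $(y+z)/2$, with axis $y-z$. Its points are within distance $R+2$ of both $y$ and $z$. By \eqref{loglip}, $\underline v\ge cw(R)$ there. Hence
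\[
J(u)\le2c_0-\big(cR^{(N-1)/2}-C\big)w(R)^2<2c_0
\]
for large $R$.\qed

\begin{lemma}\label{lem:geom}
Let $e_0:=c_0/2$. There are $e_1\in(c_0,2c_0)$, $\sigma_0$, and $\eps_0,s_0\in(0,1]$ such that, for every $\eps\in(0,\eps_0]$, the family $\{\Phi_{\eps,s}\}_{s\in[0,s_0]}$ has a uniform linking geometry.
\end{lemma}
\proof Take $R$ from Lemma \ref{lem:two} and fix $z$ with $|z|=R$. For $\theta\in\mathbb S^{N-1}$ let $y_\theta:=z+2R\theta$. Then $R\le|y_\theta|\le3R$ and $y_\theta\cdot\theta\ge R$. For $t\in[0,T]$ define
\[
U(t,\tau\theta):=\begin{cases}
(1-\xi)\max\big\{w_{t\min\{1,2\tau\}}(\cdot-y_\theta),\ w_{t\min\{1,2-2\tau\}}(\cdot-z)\big\},&0\le\tau\le1,\\
(1-\xi)\,w_t(\cdot-\tau y_\theta),&\tau\ge1 .
\end{cases}
\]
This is a continuous map $[0,T]\times\R^N\to H$ with bounded range, and $U(0,\cdot)=0$. By Lemma \ref{lem:two} and the compactness of the part $\tau\le1$, we have $\sup J\circ U<2c_0$ and $J(U(T,\cdot))\le-c_0/2$. Fix $e_1\in(c_0,2c_0)$ above this supremum. By \eqref{order} we can choose $\eps_0$ and $s_0$ such that
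\[
\Phi_{\eps,s}\circ U\le e_1,\qquad\Phi_{\eps,s}(U(T,\cdot))\le0\qquad\text{for }\eps\le\eps_0,\ s\le s_0 .
\]
Let $\sigma_0$ be given by Lemma \ref{lem:zero}. By that lemma, \eqref{least} and \eqref{order}, $\Theta$ has no zero in $Z(0,\sigma_0)$.

Let $\sigma\ge\sigma_0$. For $u=U(t,L\theta)$ with $0<t\le T$, we have, as $L\to\infty$,
\[
b(u)\to0,\qquad\frac{\beta(u)}{\|\nabla u\|_2^2}\to\frac{y_\theta}{|y_\theta|},
\]
uniformly in $t$ and $\theta$. Fix $L>1$ so large that $b(u)\le e^{-\sigma}$ and $\beta(u)\cdot\theta>0$ for all these $u$. Let $D:=[0,T]\times\overline{B_L}$. Then $U(\partial D)\subset Z(s,\sigma)$.

We have $\widetilde P\circ U>0$ for $t=0$. We have $\widetilde P\circ U<0$ for $t=T$, because $J<0$ implies $P<0$ and hence $\|u\|>r_0$. So the linear homotopy between $\Theta\circ U$ and $(t,x)\mapsto(T/2-t,x)$ has no zero on $\partial D$. By the Brouwer degree, $\Theta\circ U|_{\partial D}$ has no zero-free extension to $D$. Therefore $U(D)$ is $(s,\sigma)$-essential.\qed

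\section{Proofs of the main results}\label{sec:proofs}
We keep the constants of Lemma \ref{lem:geom}.

\subsection{Approximate solutions}
We consider the equation
\begin{equation}\label{Papp}
-(1+s)\Delta u+Vu=g_\eps(u)\quad\text{in }\Omega,\qquad V:=(\eps+\mu)q,\qquad u\in H,
\end{equation}
with $\eps>0$ and $s,\mu\ge0$. Testing with $u^-$ shows that its solutions are nonnegative. Their extensions by zero satisfy $-\Delta u\le f(u)^+$ in $\R^N$.

By \eqref{growth}, $f(u)^+\le(C_\kappa+\kappa u^{2^*-2})u$ with $\kappa$ arbitrarily small. The Brezis-Kato iteration \cite{BK} and the local maximum estimate \cite[Chapter 8]{GT} therefore give
\begin{equation}\label{sup}
\|u\|_\infty\le C,\qquad u(x)\le C\|u\|_{L^2(B(x,1))}\quad\text{for all }x\in\R^N,
\end{equation}
where $C$ depends only on $f$, $N$ and an upper bound for $\|u\|$. Thus $u\in W^{2,p}_{loc}(\overline\Omega)$ for all $p<\infty$. By the strong maximum principle, $u>0$ in $\Omega$ unless $u=0$. The same holds for the equation $-(1+s)\Delta u=f(u)$.

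\begin{lemma}\label{lem:approx}
Let $M\ge1/\eps_0$ be an integer and $\eps:=1/M$. There is a function $\omega_M$ satisfying \eqref{omega} such that, if $\omega_M(s)<\infty$, then \eqref{Papp} has a positive solution $u$ for some $\mu\ge0$, with
\begin{equation}\label{est}
\Phi_{\eps,s}(u)\le e_1,\qquad\|\nabla u\|_2^2\le4\omega_M(s),\qquad\mu b(u)\le2\omega_M(s)/M .
\end{equation}
\end{lemma}
\proof By Lemma \ref{lem:geom}, Theorem \ref{thm:trick} gives a bounded Palais-Smale sequence $\{u_n\}$ of $\Psi:=\Phi_{\eps,s}+\mu b$. We apply Lemma \ref{lem:dec}. The weak limit $u$ solves \eqref{Papp} and $b(u)=b_\infty>0$, so $u\ne0$. Since the profiles $v^j$ have positive energy, $\Psi(u)\le\lim\Psi(u_n)\le e_1+\mu b(u)$. This is the first inequality in \eqref{est}. The other two follow from $(ii)$ and $(iii)$ of Theorem \ref{thm:trick}.\qed

The next lemma is where the sign of $\mu$ and condition $(f5)$ are used. We employ the method of moving planes in the integral form of \cite{BN,Te}.

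\begin{lemma}\label{lem:planes}
If $u$ is a positive solution of \eqref{Papp}, then $\sup\{u(x)\mid x\cdot\theta<\rho\}>\delta$ for every $\theta\in\mathbb S^{N-1}$.
\end{lemma}
\proof Suppose that $u\le\delta$ on $\{x\cdot\theta<\rho\}$. For $r\ge\rho$ let $\Sigma_r:=\{x\cdot\theta<r\}$. Let $x^r$ be the reflection of $x$ in $\partial\Sigma_r$, and put $u_r(x):=u(x^r)$ and $V_r(x):=V(x^r)$. For $x\in\Sigma_r$ we have $x^r\in\Omega$ and $|x^r|>|x|$. Hence
\[
-(1+s)\Delta u_r+V_ru_r=g_\eps(u_r),\qquad0<V_r<V\qquad\text{in }\Sigma_r .
\]
We show that the closed set $\Lambda:=\{r\ge\rho\mid u\le u_r\text{ in }\Sigma_r\}$ is all of $[\rho,\infty)$.

\smallskip
\textbf{Step 1.} The function $z:=(u-u_r)^+$ on $\Sigma_r$ belongs to $H^1_0(\Sigma_r\cap\Omega)$. Let
\[
O_r:=\{x\in\Sigma_r\mid u(x)>\delta,\ u(x)>u_r(x)\}.
\]
On $\{z>0\}$ we have $Vu\ge V_ru_r$. By \eqref{geps} we also have $g_\eps(u)-g_\eps(u_r)\le Lz\mathbf 1_{O_r}$ there, where $L$ is a Lipschitz constant of $g_\eps$ on $[\delta,\delta+\|u\|_\infty]$. We test both equations with $z$ and subtract. By the H\"older and Sobolev inequalities,
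\[
\|\nabla z\|_2^2\le L\int_{O_r}z^2\le CL|O_r|^{2/N}\|\nabla z\|_2^2 .
\]
So $r\in\Lambda$ whenever $|O_r|$ is below a constant independent of $r$. In particular $\rho\in\Lambda$, since $O_\rho$ is empty.

\smallskip
\textbf{Step 2.} Let $r\in\Lambda$. We claim that $u<u_r$ in $\Sigma_r\cap\Omega$. Indeed, the right-hand side of
\[
-(1+s)\Delta(u_r-u)=g_\eps(u_r)-g_\eps(u)+Vu-V_ru_r
\]
is continuous, and it is positive at any point where $u=u_r$. Near such a point $u_r-u$ would be strictly superharmonic and have an interior minimum, which is impossible.

It follows that $\mathbf 1_{O_{r'}}\to0$ almost everywhere as $r'\to r$. All the sets $O_{r'}$ lie in $\{u>\delta\}$, which has finite measure. So $|O_{r'}|\to0$, and by Step 1 the set $\Lambda$ is open in $[\rho,\infty)$.

\smallskip
Thus $\Lambda=[\rho,\infty)$. For each $x$ we get $u(x)\le u(x^r)$ for all large $r$. By \eqref{sup}, $u(x^r)\to0$ as $r\to\infty$. Hence $u=0$, a contradiction.\qed

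\begin{lemma}\label{lem:limit}
Let $u_n$ be positive solutions of \eqref{Papp} with parameters $\eps_n\to0$, $s_n\to s$ and $\mu_n$. Assume that
\[
\sup_n\|\nabla u_n\|_2<\infty,\qquad\Phi_{\eps_n,s_n}(u_n)\le e_1,\qquad\mu_nb(u_n)\to0 .
\]
Then $-(1+s)\Delta u=f(u)$ has a positive solution $u\in H$.
\end{lemma}
\proof By \eqref{order} and \eqref{coer}, $\{u_n\}$ is bounded in $H$, so \eqref{sup} holds uniformly in $n$. With $V_n:=(\eps_n+\mu_n)q$ we have $\int V_nu_n^2\to0$.

The numbers $\mu_n$ need not be bounded, so we first test \eqref{Papp} with $V_nu_n$. Since $|\nabla V_n|\le V_n$ and $|g_{\eps_n}(u_n)|\le Cu_n$, Young's inequality gives
\[
\frac12\int V_n|\nabla u_n|^2+\int V_n^2u_n^2\le C\int V_nu_n^2\to0 .
\]
Also $\|g_{\eps_n}(u_n)-f(u_n)\|_2\le\eps_n\|u_n\|_2\to0$. Hence a subsequence of $\{u_n\}$ is a bounded Palais-Smale sequence of $\Psi:=J+sQ$ on $H$, at a level not larger than $e_1$. We apply Lemma \ref{lem:dec} with $a=1+s$, $V=0$ and $g=f$. It suffices to show that the weak limit $u$ is not zero.

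Suppose that $u=0$. Each $v^j$ is a dilate of a nontrivial solution of \eqref{Pinf}. By \eqref{least}, $\Psi_\infty(v^j)\ge(1+s)^{N/2}c_0\ge c_0$. Since $e_1<2c_0$, we have $l\le1$. Let $\theta_n:=y^1_n/|y^1_n|$ if $l=1$, and let $\theta_n$ be any unit vector if $l=0$. In both cases the $L^2$ norm of $u_n$ on $\{x\cdot\theta_n<\rho+1\}$ tends to $0$. By \eqref{sup}, $u_n\le\delta$ on $\{x\cdot\theta_n<\rho\}$ for large $n$. This contradicts Lemma \ref{lem:planes}.\qed

\subsection{Proof of Theorems \ref{thm:star} and \ref{thm:any}}
To let $s$ tend to $0$ we need a bound which does not involve $\omega_M$. Its proof is given in the Appendix.

\begin{lemma}\label{lem:bound}
Assume that $K$ is star-shaped or that $(f6)$ holds. There is $C$ such that $\|\nabla u\|_2\le C$ for every positive solution of \eqref{Papp} with $\eps$ small, $s\in[0,1]$, $\Phi_{\eps,s}(u)\le e_1$ and $\mu b(u)\le1$.
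\end{lemma}

By \eqref{omega}, for every large $M$ there is $s_M\in(0,M^{-1/2})$ with
\[
\omega_M(s_M)\le2(1+2e_1)M^{1/2}.
\]
Let $u_M$ and $\mu_M$ be given by Lemma \ref{lem:approx} for $s=s_M$. By \eqref{est}, $\mu_Mb(u_M)\le CM^{-1/2}\to0$. By Lemma \ref{lem:bound}, $\|\nabla u_M\|_2$ is bounded. Lemma \ref{lem:limit} with $s=0$ now gives a solution of \eqref{P}.\qed

\subsection{Proof of Theorem \ref{thm:ae}}
By \eqref{omega} and Fatou's lemma, $\liminf_{M\to\infty}\omega_M(s)<\infty$ for almost every $s\in(0,s_0/2)$. Fix such an $s$ and a subsequence along which $\omega_M(s)$ is bounded. By \eqref{est}, the corresponding solutions satisfy the assumptions of Lemma \ref{lem:limit}. So $-(1+s)\Delta u=f(u)$ has a positive solution $u\in H$. Then $u(\sqrt{1+s}\;\cdot)$ solves \eqref{P} outside $(1+s)^{-1/2}K$.

Let $\mathcal N$ be the set of $\lambda>0$ for which there is no solution outside $\lambda K$. We apply the above to the obstacle $\lambda_0K$. Thus every $\lambda_0>0$ is the right endpoint of an open interval which meets $\mathcal N$ in a null set. Let $O$ be the union of these intervals. Then $\mathcal N\cap O$ is null, since countably many of them cover $O$. Each point of $(0,\infty)\setminus O$ is the right endpoint of a component of $O$, so there are only countably many such points. Hence $\mathcal N$ is null.\qed

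\section{Some remarks}\label{sec:rem}
\begin{remark}\label{rem:trunc}
Assume $(f1)$, $(f2)$, $(f4)$, $(f5)$, and $f(\zeta_1)\le0$ for some $\zeta_1>\zeta$. Following \cite{BL}, put $\widetilde f(t):=f(\min\{t,\zeta_1\})$. This function satisfies $(f1)-(f5)$ and $(f6)(a)$. Testing with $(u-\zeta_1)^+$ shows that the solution given by Theorem \ref{thm:any} satisfies $u\le\zeta_1$, so it solves \eqref{P}. For instance, $-\Delta u+\omega u=u^3-u^5$ has a positive solution outside every obstacle for all $0<\omega<3/16$. This is exactly the range in which $(f4)$ holds.
\end{remark}

\begin{remark}
By Lemma \ref{lem:dec}, the solutions in Theorems \ref{thm:star} and \ref{thm:any} satisfy $J(u)\le e_1<2c_0$. The only information used about the set of solutions of \eqref{Pinf} is the existence of one ground state and the bound \eqref{least}.
\end{remark}

\begin{remark}
Two restrictions remain, and we do not know whether they are needed. Condition $(f5)$ is not among the conditions of \cite{BL}; it enters only through Lemma \ref{lem:planes}. Condition $(f6)$ enters only through Lemma \ref{lem:bound}. If $K$ is not star-shaped and $(f6)$ fails, we obtain only the almost everywhere statement of Theorem \ref{thm:ae}.
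\end{remark}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
We prove Lemma \ref{lem:bound}. Put $a:=1+s$ and
\[
e(u):=\frac a2|\nabla u|^2+\frac12Vu^2-G_\eps(u),\qquad\text{so that}\qquad\int_\Omega e(u)=\Phi_{\eps,s}(u)+\mu b(u)\le e_1+1 .
\]
Let $Y$ be a smooth vector field with bounded derivative. We multiply \eqref{Papp} by $Y\cdot\nabla u$ and by a cut-off function at infinity. Since $|\nabla u|^2+u^2$ is integrable, we obtain in the limit
\begin{equation}\label{poh}
\int_\Omega e(u)\operatorname{div}Y=a\int_\Omega DY(\nabla u,\nabla u)-\frac12\int_\Omega(Y\cdot\nabla V)u^2-\frac a2\int_{\partial\Omega}|\nabla u|^2\,Y\cdot\nu,
\end{equation}
where $\nu$ is the outer normal of $\Omega$. Note that $x\cdot\nabla V\le0$.

If $K$ is star-shaped, then $x\cdot\nu\le0$ on $\partial\Omega$. The choice $Y=x$ gives $\|\nabla u\|_2^2\le N(e_1+1)$. From now on we assume $(f6)$ and write $\Omega':=\Omega\cap B_{2\rho}$.

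\smallskip
\textbf{Step 1: reduction to $\Omega'$.} Let $\eta(r)$ be the mean value of $1-\xi$ over $B_r$, and take $Y:=\eta(|x|)x$. Then $Y=0$ on $B_\rho$ and $\operatorname{div}Y=N(1-\xi)$. Since $\eta$ is nondecreasing, $DY(\nabla u,\nabla u)\ge\eta|\nabla u|^2$. So \eqref{poh} gives
\begin{equation}\label{loc}
\int_\Omega\xi\,e(u)+\frac1N\int_\Omega\eta|\nabla u|^2\le e_1+1 .
\end{equation}
Moreover $\xi+\eta\ge c>0$ in $\R^N$. As $G_\eps\le F$, it follows that
\begin{equation}\label{loc2}
c\|\nabla u\|_2^2\le C+\int_{\Omega'}F(u)^+ .
\end{equation}
In case $(a)$ we have $F(t)\le\kappa t^2+C_\kappa$ for every $\kappa>0$. Since $\int_{\Omega'}u^2\le C\|\nabla u\|_2^2$, the bound follows from \eqref{loc2}.

\smallskip
\textbf{Step 2: a weighted estimate.} In cases $(b)$ and $(c)$ there is $\ell>0$ with $f(t)\ge5\ell t-C$ for $t\ge0$. Let $\varrho(x):=\operatorname{dist}(x,K)$. We claim that, for $\eps\le\ell/2$,
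\begin{equation}\label{L1}
\int_{\Omega'}\varrho u\le C .
\end{equation}
If $\mu\ge\ell$, this follows from $b(u)\le1/\ell$. Let $\mu<\ell$. Fix $L>2\rho$ so large that the first Dirichlet eigenvalue of the connected set $\Omega\cap B_L$ is at most $\ell$. Let $\phi>0$ be the first eigenfunction, extended by zero. Its outer normal derivative on $\partial B_L$ is negative and $u\ge0$, so $\int\nabla u\cdot\nabla\phi\le\ell\int u\phi$. Testing \eqref{Papp} with $\phi$ gives
\[
3\ell\int u\phi-C\le\int\big(g_\eps(u)-Vu\big)\phi\le2\ell\int u\phi .
\]
By Hopf's lemma $\phi\ge c\varrho$ on $\Omega'$, and \eqref{L1} follows.

We now interpolate as Brezis and Turner do in \cite{BT}. Let $2\le p<2+\frac2{N+1}$ and $\alpha:=\frac{2N}{N+4}\big(1-\frac p{2^*}\big)$. Then $\alpha+\frac\alpha2+\frac{p-2\alpha}{2^*}=1$ and $p-\alpha<2$. By the inequalities of H\"older, Hardy and Sobolev,
\begin{equation}\label{interp}
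\int_{\Omega'}u^p\le\Big(\int_{\Omega'}\varrho u\Big)^\alpha\Big\|\frac u\varrho\Big\|^\alpha_{L^2(\Omega')}\|u\|_{2^*}^{p-2\alpha}\le C\|\nabla u\|_2^{p-\alpha}.
\end{equation}
In case $(b)$, the bound follows from \eqref{loc2} and \eqref{interp}.

\smallskip
\textbf{Step 3: case $(c)$.} By \eqref{geps}, $\vartheta G_\eps(t)\le tg_\eps(t)+t^2+C$ for $t\ge0$. Testing \eqref{Papp} with $\xi u$ gives
\[
\int_\Omega\xi ug_\eps(u)=\int_\Omega\xi\big(a|\nabla u|^2+Vu^2\big)-\frac a2\int_\Omega u^2\Delta\xi .
\]
Therefore
\[
\int_\Omega\xi\,e(u)\ge\Big(\frac12-\frac1\vartheta\Big)\int_\Omega\xi|\nabla u|^2-C\int_{\Omega'}u^2-C .
\]
We insert this in \eqref{loc} and use \eqref{interp} with $p=2$. This yields $c\|\nabla u\|_2^2\le C+C\|\nabla u\|_2^{2-\alpha}$ with $\alpha>0$, and the lemma is proved.\qed

\end{document}
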